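# Forms of Prime Power Degree and Lang's Property $C_i$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for $i\ge 1$, Lang's property $C_i$ cannot be tested on forms of prime power degree. For $i=1$, we construct an algebraic extension of $\mathbb C(x,t)$ over which Tsen's bound holds for every system of forms of odd degrees, and for every system of forms of degrees prime to $3$. Over the same field, a nonsingular sextic form in $9$ variables has only the trivial zero, and so does a system of three quadratic forms and one cubic form in $12$ variables. The second example shows that Tsen's bound for quadrics and Tsen's bound for cubics do not imply Tsen's bound for the two together. It does not decide whether every $C_i$ field satisfies the bound for systems of unequal degrees.

## 1. Introduction

### 1.1. Motivation

Let $F$ be a field. A system of forms over $F$ is *anisotropic* if its only common zero over $F$ is the trivial one. Recall that $F$ is $C_i$ if no form of degree $d$ in more than $d^i$ variables is anisotropic. The notion is due to Lang [Lan52], and a version for systems of equations goes back to Tsen [Tse36]. It comprises one condition for every degree $d$, and one may ask how these conditions depend on each other.

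For $i=0$ they are far from independent. By a theorem of Shipman [Shi07], a field over which every polynomial of prime degree has a root is algebraically closed. Thus $C_0$ can be tested in prime degrees.

For $i\geq 1$, the usual obstructions to the property $C_i$ also appear in prime power degrees. This is so for the forms attached to division algebras and to symbols in Milnor $K$-theory [KM15]. It is also so for the fields of cohomological dimension $1$ that were shown not to be $C_1$ by Ax [Ax65], by Colliot-Thélène and Madore [CTM04], and by Colliot-Thélène [CT05]. Their examples include forms of degrees $5$, $3$ and $p\ge5$, respectively. On the other hand, Terjanian's counterexample to Artin's conjecture over $\mathbb Q_2$ has degree $4$ [Ter66], and it has long been asked whether that conjecture holds in prime degrees. We know of no earlier example of a field shown to satisfy the $C_i$ condition in all prime power degrees without being $C_i$.

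A second question concerns systems. Lang [Lan52] and Nagata [Nag57] proved that over a $C_i$ field, $r$ forms of the same degree $d$ in more than $rd^i$ variables have a nontrivial common zero. For forms of degrees $d_1,\dots,d_r$, one expects *Tsen's bound*
$$n>d_1^i+\dots+d_r^i$$
on the number $n$ of variables to suffice. Lang proved this when the field carries an anisotropic form of degree $d$ in $d^i$ variables for every $d$. His argument converts the equations into equations of a common degree, so it uses the $C_i$ condition in degrees other than $d_1,\dots,d_r$.

We do not settle the old question of whether Lang's additional hypothesis can be dropped. What we prove is that the corresponding statement for fixed degrees is false, and that prime power degrees do not suffice to test $C_i$. A single field shows both.

**Theorem** (Theorem 4.2.2). *Let $i\ge1$ be an integer and let $\ell$ be an odd prime. There is a field $F$ of transcendence degree $i+1$ over $\mathbb C$ with the following properties.*

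1. *Forms of degrees $d_1,\dots,d_r$ in $n>\sum d_j^i$ variables have a nontrivial common zero over $F$, provided that all the $d_j$ are odd, or all are prime to $\ell$.*
2. *There is a nonsingular anisotropic form over $F$ of degree $2\ell$ in $\frac32(2\ell)^i$ variables.*
3. *There is an anisotropic system over $F$ whose degrees $d_j$ all lie in $\{2,\ell\}$ and which has $\frac43\sum d_j^i$ variables.*

In particular, $F$ satisfies the $C_i$ condition in every degree not divisible by $2\ell$, but it is not $C_i$.

### 1.2. Outline

Section 2 recalls two classical ways of producing zeros: Bézout's theorem over fields whose finite extensions have $p$-power degree, and Tsen's count of coefficients. We include the proofs because we need to know that neither changes the degrees of the equations.

In Section 3, the Noether–Lefschetz theorem supplies two curves over $\mathbb C(x)$ having no points of odd degree.

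Section 4 contains the construction. For $i=1$, the field is the compositum of an algebraic extension $k$ of $\mathbb C(x)$ whose absolute Galois group is a pro-$2$ group, and an algebraic extension $k'$ of $\mathbb C(t)$ whose absolute Galois group is a pro-$\ell$ group. It has transcendence degree $1$ over each of them, and the two cases of (1) come from these two descriptions. The anisotropic systems are obtained by adding copies of the equations of the curves, weighted by powers of $t$. This use of a value group that is not divisible by a chosen prime follows Ax [Ax65].

## 2. Preliminaries

Throughout, fields have characteristic $0$. Forms have positive degree, and the zero polynomial is admitted as a form of any degree.

### 2.1. Systems with Prescribed Degrees

**Definition 2.1.1.** Let $S$ be a set of positive integers and let $i\ge0$. A field is $C_i(S)$ if every system of forms of degrees $d_1,\dots,d_r\in S$ in $n>\sum d_j^i$ variables has a nontrivial zero. For a prime $p$, we write $S_p$ for the set of positive integers prime to $p$.

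The following argument is due to Tsen [Tse36]; see also [Lan52].

**Lemma 2.1.2.** *If $F$ is $C_i(S)$ and $E/F$ has finite transcendence degree $e$, then $E$ is $C_{i+e}(S)$.*

*Proof.* A system is defined over a finitely generated subextension, so it is enough to treat finite extensions and the extension $F(s)/F$. Let $f_1,\dots,f_r$ be forms over $E$ in $n$ variables, of degrees $d_j\in S$.

Suppose that $[E:F]=m$ and $n>\sum d_j^i$. Expand the variables and the equations in an $F$-basis of $E$. This gives a system over $F$ in $mn$ variables, with $m$ forms of degree $d_j$ for each $j$. Since $mn>m\sum d_j^i$, it has a nontrivial zero.

Suppose that $E=F(s)$ and $n>\sum d_j^{i+1}$. After clearing denominators, the coefficients of the $f_j$ are polynomials in $s$ of degree at most some $c$. We look for a zero whose coordinates are polynomials of degree at most $N$. There are $n(N+1)$ unknown coefficients, and $f_j=0$ amounts to the vanishing of $d_jN+c+1$ forms of degree $d_j$ in them. For large $N$,
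$$n(N+1)>\sum_j(d_jN+c+1)\,d_j^i,$$
so there is a nontrivial solution. ∎

### 2.2. Special Fields

A field is *$p$-special* if each of its finite extensions has degree a power of $p$. The next fact is well known; see [Pfi95].

**Lemma 2.2.1.** *A $p$-special field is $C_0(S_p)$.*

*Proof.* Consider $r$ forms of degrees $d_j$ prime to $p$ in $n>r$ variables. Setting some variables equal to $0$, we may assume that $n=r+1$. The forms define a section of $\bigoplus_j\mathcal O(d_j)$ on $\mathbb P^r$. Its localized top Chern class is a zero-cycle class on the zero scheme $Z$, of degree $d_1\cdots d_r$ [Ful98, Prop. 14.1]. Hence $Z$ has a closed point of degree prime to $p$. Over a $p$-special field, such a point is rational. ∎

## 3. Curves with no Points of Odd Degree

For the rest of the paper, $\ell$ denotes an odd prime.

### 3.1. The Noether–Lefschetz Theorem

We use the following special case of a theorem of Ravindra and Srinivas.

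**Theorem 3.1.1** ([RS09, Thm. 1]). *Let $X\subseteq\mathbb P^N_{\mathbb C}$ be a smooth connected projective threefold such that $\omega_X(1)$ is globally generated. For a very general hyperplane section $Y$ of $X$, the restriction map $\operatorname{Pic}X\to\operatorname{Pic}Y$ is an isomorphism.*

### 3.2. Two Curves over $\mathbb C(x)$

**Proposition 3.2.1.** *There exist over $\mathbb C(x)$*

1. *a form $P$ of degree $2\ell$ in $3$ variables, and*
2. *forms $Q$ and $R$ of degrees $2$ and $\ell$ in $4$ variables,*

*such that $\{P=0\}\subseteq\mathbb P^2$ and $\{Q=R=0\}\subseteq\mathbb P^3$ are smooth curves on which every closed point has degree divisible by $2\ell$.*

*Proof.* For (1), let $X=\mathbb P^2\times\mathbb P^1$, embedded by $\mathcal O(2\ell,2)$. Then
$$\omega_X(1)=\mathcal O(2\ell-3,0).$$
For (2), let $X$ be a smooth divisor of bidegree $(2,1)$ in $\mathbb P^3\times\mathbb P^1$, embedded by the restriction of the linear system $|\mathcal O(\ell,1)|$. By adjunction,
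$$\omega_X(1)=\mathcal O_X(\ell-2,0).$$

In both cases $\omega_X(1)$ is globally generated. Moreover, $\operatorname{Pic}X$ is generated by the classes $H$ of $\mathcal O_X(1,0)$ and $\Phi$ of $\mathcal O_X(0,1)$. In the second case, this follows from the Lefschetz hyperplane theorem.

Let $Y$ be a very general hyperplane section of $X$. It is a smooth connected surface, and $\operatorname{Pic}Y$ is generated by $H$ and $\Phi$ by Theorem 3.1.1. The generic fibre $C$ of $Y\to\mathbb P^1$ is a smooth curve over $\mathbb C(x)$. In the first case it is a plane curve of degree $2\ell$. In the second it is the intersection of a quadric and a surface of degree $\ell$ in $\mathbb P^3$. We take $P$, respectively $Q$ and $R$, to be its equations. On $Y$ we have $H\cdot\Phi=2\ell$ and $\Phi^2=0$.

The closure in $Y$ of a closed point of $C$ of degree $e$ is a divisor $D$ with $D\cdot\Phi=e$. Writing $D\sim aH+b\Phi$, we find that $e=2\ell a$. ∎

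**Notation 3.2.2.** Let $k$ be the fixed field of a Sylow $2$-subgroup of the absolute Galois group of $\mathbb C(x)$. Then $k$ is $2$-special, and every finite subextension of $k/\mathbb C(x)$ has odd degree.

**Corollary 3.2.3.** *The form $P$ and the system $(Q,R)$ are anisotropic over $k$.*

*Proof.* A nontrivial zero would be defined over an extension of $\mathbb C(x)$ of odd degree. It would therefore give a closed point of odd degree on one of the curves. ∎

**Remark 3.2.4.** The two curves have genera $(2\ell-1)(\ell-1)$ and $(\ell-1)^2$, so $\chi(C,\mathcal O_C)$ is odd. Over $\mathbb C((x))$, the index of a smooth proper variety divides the Euler characteristic of its structure sheaf, by a theorem of Esnault, Levine and Wittenberg [ELW15]. Both curves therefore have points of odd degree over the completion of $\mathbb C(x)$ at every point of $\mathbb P^1$. In particular, $\mathbb C(x)$ cannot be replaced with $\mathbb C((x))$ in the construction.

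## 4. A Field that is $C_i$ in Prime Power Degrees but is not $C_i$

### 4.1. The Case $i=1$

**Construction 4.1.1.** For a field $E$, let
$$E\{t\}=\bigcup_{\ell\nmid m}E((t^{1/m})).$$
This field carries the $t$-adic valuation $v$, with value group $\mathbb Z_{(\ell)}$ and residue field $E$. Let $k'$ be the algebraic closure of $\mathbb C(t)$ inside $\mathbb C\{t\}$. With $k$ as in Notation 3.2.2, define
$$K=k\cdot k'\subseteq k\{t\}.$$
The field $K$ is algebraic over $\mathbb C(x,t)$.

**Proposition 4.1.2.** *The field $K$ is both $C_1(S_2)$ and $C_1(S_\ell)$.*

*Proof.* The field $k$ is $2$-special, so it is $C_0(S_2)$ by Lemma 2.2.1. Since $K$ is algebraic over $k(t)$, Lemma 2.1.2 shows that $K$ is $C_1(S_2)$.

By Puiseux's theorem, the absolute Galois group of $\mathbb C\{t\}$ is $\mathbb Z_\ell$. It surjects onto the absolute Galois group of $k'$, because $k'$ is algebraically closed in $\mathbb C\{t\}$. Hence $k'$ is $\ell$-special. Since $K$ is algebraic over $k'(x)$, the same two lemmas show that $K$ is $C_1(S_\ell)$. ∎

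**Lemma 4.1.3.** *Let $f_1,\dots,f_r$ be an anisotropic system in $n$ variables over $k$, and suppose that $\ell$ divides $\deg f_r$. Let $X_0,\dots,X_{\ell-1}$ be disjoint $n$-tuples of variables. Then the system*
$$f_j(X_a)\quad(1\le j<r,\ 0\le a<\ell),\qquad\qquad \sum_{a=0}^{\ell-1}t^af_r(X_a)$$
*is anisotropic over $k\{t\}$, and hence over $K$.*

*Proof.* Suppose that $(\xi_0,\dots,\xi_{\ell-1})$ is a nontrivial zero over $k\{t\}$. Consider an index $a$ with $\xi_a\ne0$, and let $\gamma_a\in\mathbb Z_{(\ell)}$ be the least valuation of a coordinate of $\xi_a$.

The reduction of $t^{-\gamma_a}\xi_a$ is a nonzero vector in $k^n$ at which $f_1,\dots,f_{r-1}$ vanish. Since the original system is anisotropic, $f_r$ does not vanish at this vector. Consequently,
$$v\big(t^af_r(\xi_a)\big)=a+\gamma_a\deg f_r\equiv a\pmod{\ell\,\mathbb Z_{(\ell)}}.$$

The sum $\sum_at^af_r(\xi_a)$ thus has at least one nonzero term, and its nonzero terms have distinct valuations. It cannot vanish. ∎

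**Proposition 4.1.4.** *The following are anisotropic over $K$:*

1. *the nonsingular form $\sum_{a=0}^{\ell-1}t^aP(X_a)$, which has degree $2\ell$ and $3\ell$ variables;*
2. *the system*
$$Q(X_0),\ \dots,\ Q(X_{\ell-1}),\qquad \sum_{a=0}^{\ell-1}t^aR(X_a),$$
*which has $4\ell$ variables and whose degrees add up to $3\ell$.*

*Proof.* Apply Lemma 4.1.3 to the two systems of Corollary 3.2.3. The form in (1) is nonsingular because it is a sum of nonsingular forms in disjoint sets of variables. ∎

Taking $\ell=3$ gives the examples described in the abstract.

**Remark 4.1.5.** The field $K$ has cohomological dimension $1$. Indeed, by Lemma 2.1.2 and Proposition 4.1.2, every finite extension $L$ of $K$ satisfies the $C_1$ condition in all prime power degrees. If $\operatorname{Br}(L)$ were nonzero, there would be a central division $L$-algebra of prime power degree $d>1$. Its reduced norm would be an anisotropic form of degree $d$ in $d^2$ variables, which is impossible.

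### 4.2. The General Case

To pass to larger $i$, we use the standard construction of anisotropic forms over a rational function field, adapted to unequal degrees.

**Lemma 4.2.1.** *Let $f_1,\dots,f_r$ be an anisotropic system of degrees $d_1,\dots,d_r$ in $n$ variables over a field $E$, and let $M$ be a common multiple of the $d_j$. Let $X_0,\dots,X_{M-1}$ be disjoint $n$-tuples of variables. Then the system*
$$g_{j,b}=\sum_{a=0}^{d_j-1}s^af_j(X_{bd_j+a})\qquad(1\le j\le r,\ \ 0\le b<M/d_j)$$
*is anisotropic over $E(s)$.*

*Proof.* Suppose that there is a nontrivial zero $(\xi_0,\dots,\xi_{M-1})$. After scaling, its coordinates lie in $E[s]$ and are not all divisible by $s$. Let $c$ be the least index with $\xi_c(0)\neq0$.

Fix $j$, and write $c=bd_j+a$ with $0\le a<d_j$. In $g_{j,b}(\xi)$, the terms with index less than $c$ are divisible by $s^{d_j}$, because $f_j$ is homogeneous of degree $d_j$. The terms with index greater than $c$ are divisible by $s^{a+1}$. The coefficient of $s^a$ in $g_{j,b}(\xi)$ is therefore $f_j(\xi_c(0))$, which must vanish.

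This holds for every $j$, so $\xi_c(0)$ is a nontrivial zero of the original system, a contradiction. ∎

**Theorem 4.2.2.** *Let $i\ge1$, let $K$ be the field of Construction 4.1.1, and put $F=K(s_1,\dots,s_{i-1})$. Then:*

1. *The field $F$ and all its algebraic extensions are $C_i(S_2)$ and $C_i(S_\ell)$.*
2. *There is a nonsingular anisotropic form over $F$ of degree $2\ell$ in $\frac32(2\ell)^i$ variables.*
3. *There is an anisotropic system over $F$ with degrees $d_j\in\{2,\ell\}$ in $\frac43\sum d_j^i$ variables.*

*Proof.* Part (1) follows from Proposition 4.1.2 and Lemma 2.1.2.

For $i=1$, parts (2) and (3) are Proposition 4.1.4. To pass from $i$ to $i+1$, apply Lemma 4.2.1 with $M=2\ell$. The number of variables is multiplied by $M$, and each form of degree $d_j$ is replaced by $M/d_j$ forms of the same degree. The sum of the $(i+1)$-st powers of the new degrees is
$$\sum_j\frac M{d_j}\,d_j^{i+1}=M\sum_jd_j^i,$$
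so the ratios $\frac32$ and $\frac43$ are preserved. In (2), the new system again consists of a single form. It is nonsingular, being a sum of nonsingular forms in disjoint sets of variables. ∎

**Corollary 4.2.3.** *For every $i\ge1$, there is a field which satisfies the $C_i$ condition in all prime power degrees and in all odd degrees, but which is not $C_i$. Furthermore, $C_i(\{2\})$ and $C_i(\{\ell\})$ together do not imply $C_i(\{2,\ell\})$.*

The prime $2$ enters through Remark 3.2.4. The index of a smooth projective curve divides $2\chi(C,\mathcal O_C)$, so no odd prime can divide the index without dividing $\chi(C,\mathcal O_C)$. Our construction therefore leaves the following open.

**Question 4.2.4.** Let $p$ and $\ell$ be distinct odd primes. Is there a field which is $C_1(S_p)$ and $C_1(S_\ell)$, but is not $C_1$?
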